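\documentclass{article}

\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\psd}{\mathbb{S}_+}
\newcommand{\pd}{\mathbb{S}_{++}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\gaus}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bmeta}{\bm{\eta}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
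\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Free Energy Formula\\ for Finite-Rank Tensor Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossetti and Reeves expressed the limiting free energy of multilinear tensor models with covariates as a sup-inf formula. Their proof reduces the problem to a theorem of Chen, Mourrat and Xia, which rests on viscosity solutions of a Hamilton--Jacobi equation on a matrix cone. We give a short, self-contained proof from two elementary inequalities for the Gaussian channel. The first says that the free energy lies above its tangent planes. The second, the maximum entropy bound, yields concentration of the overlap and thereby identifies the slopes of these planes. The two halves of the formula follow by taking a tangent plane at the given signal-to-noise ratio and at signal-to-noise ratio zero. A brief additional argument shows that the differentiability hypothesis of the earlier theorems can be dropped.
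\end{abstract}

\tableofcontents

\section{Introduction}
In the spiked tensor model of Montanari and Richard~\cite{MR}, one observes all $q$-fold products of $n$ unknown scalars in Gaussian noise. Rossetti and Reeves~\cite{RR} study a much larger family, in which the unknowns have vector-valued features and their interaction depends on covariates. Its basic member is the multilinear model
\begin{equation}\label{eq:model}
y_\alpha=\sqrt{\frac{t}{n^{q-1}}}\,A_{\psi(x_{\alpha_1})\cdots\psi(x_{\alpha_q})}\big(\phi(\theta_{\alpha_1})\otimes\cdots\otimes\phi(\theta_{\alpha_q})\big)+z_\alpha,\qquad \alpha\in[n]^q,
\end{equation}
where the $\theta_i$ are unknown, the $x_i$ are observed, and the $z_\alpha$ are independent standard Gaussian vectors. Their main theorem~\cite[Theorem~2]{RR} gives the limiting free energy of~\eqref{eq:model} as a finite-dimensional sup-inf. The matrices $A_\kappa$ are arbitrary, and the prior need not be a product measure.

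The existing proof is long once its inputs are counted. It lifts~\eqref{eq:model} to a model without covariates and invokes~\cite[Theorem~1.1]{CMX}. That theorem combines estimates on the overlap matrix, a comparison principle and a Hopf formula for viscosity solutions on the positive semidefinite cone, and a selection principle for convex solutions.

\paragraph{Our contribution.}
We prove the theorem of~\cite{RR} directly, in its full generality and without any of these tools. Let $F_n(S,t)$ be the free energy when~\eqref{eq:model} is supplemented by a linear channel of strength $S$. The argument has two parts.
\begin{itemize}
\item \textbf{Overlap concentration from one inequality:} we add one weak Gaussian observation. By the maximum entropy bound, the resulting gain in free energy controls the posterior mean and the posterior covariance simultaneously. This forces the whole overlap matrix to concentrate wherever the limiting free energy is differentiable in $S$ (Proposition~\ref{prop:overlap}).
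\item \textbf{Two tangent planes:} $F_n$ is jointly convex, and overlap concentration determines its limiting tangent planes. The plane at time $t$, evaluated at time $0$, gives the upper bound. The planes at time $0$, evaluated at time $t$, give the lower bound (Theorem~\ref{th:main}).
\end{itemize}
The only facts used without proof are Gaussian integration by parts, the Gaussian maximum entropy property, the Arzel\`a--Ascoli theorem, and basic facts on derivatives of convex functions. As a supplement, we show that the formula remains true without the differentiability hypothesis of~\cite{RR,CMX} (Theorem~\ref{th:nondiff}). The proof of Theorem~\ref{th:main} does not depend on this supplement.

\subsection{Related work}
\paragraph{Free energy formulas.}
Special cases of the formula have been proved by the cavity method~\cite{LM}, by adaptive interpolation~\cite{BM,LBM}, and through Hamilton--Jacobi equations~\cite{Mourrat,CX}. For the spiked Wigner model there is a short proof by El Alaoui and Krzakala~\cite{EK}. Reeves~\cite{Reeves} treated arbitrary couplings for $q=2$. The closest work is that of Chen, Mourrat and Xia~\cite{CMX}, whose proof is the simplest we know of for arbitrary couplings and arbitrary $q$.

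\paragraph{Convexity.}
Lemma~\ref{lem:tangent} below restates the I-MMSE relation~\cite{GSV} and the concavity of mutual information in the signal-to-noise matrix~\cite{Lamarca,PP,RPD}; see also~\cite[Lemma~2.3]{CMX}. It is known, and we include a proof for completeness. The idea that joint convexity and a differentiable initial condition determine the limit is due to~\cite{CMX}, who credit S.~Bianchini for the idea behind their selection principle in Euclidean space. Viewing the sup-inf as an envelope of affine solutions goes back to Hopf~\cite{Hopf}; see~\cite[Section~3.4.2]{DM}. We use these ideas to compare the free energy with the formula directly, so no notion of solution is needed.

\paragraph{Overlap concentration.}
Barbier~\cite{Barbier} proved concentration of the overlap matrix on average over a perturbation. Reeves~\cite{Reeves} related its fluctuations to those of the free energy, using added Gaussian observations and It\^o calculus. Concentration at points of differentiability is a result of Chen and Issa~\cite{CI}, whose proof builds on~\cite{Barbier,Mourrat,CMX}. Proposition~\ref{prop:overlap} is a version of their result, and what is new is its proof. The pairing of a Gaussian side channel with the maximum entropy bound appears in El Alaoui and Montanari's proof~\cite{EM} of Eldan's decomposition theorem~\cite{Eldan}. There it bounds the information in the side channel. Here it bounds the posterior moments by a free energy increment.

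\section{The multilinear interaction model}\label{s:model}
We keep the setting of~\cite{RR} and use the following notation.
\begin{itemize}[leftmargin=2em]
\item $[n]=\{1,\dots,n\}$, $\gaus$ is the standard Gaussian measure, and $D(\cdot\,\|\,\cdot)$ is relative entropy.
\item $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the entrywise inner product and norm on vectors, matrices and tuples of these.
\item $\cK=(\psd^d)^k$ is the cone of $k$-tuples of positive semidefinite $d\times d$ matrices, and $\cK^\circ=(\pd^d)^k$ is its interior. We write $S\preceq S'$ if $S'-S\in\cK$, and $\id$ also denotes the tuple of identity matrices. Gradients are taken in the space of tuples of symmetric matrices.
\end{itemize}
Section~\ref{ss:setup} defines the free energy, Section~\ref{ss:limit} states the theorem, and Section~\ref{ss:overlap} states the proposition on which it rests. The complete proof consists of Appendix~\ref{s:proof} and the two lemmas proved in Appendix~\ref{s:aux}.

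\subsection{Bayes-optimal setting}\label{ss:setup}
Fix integers $q,m,d,k\ge1$, measurable maps $\psi\colon\mathcal X\to[k]$ and $\phi\colon\Theta\to\R^d$ with $\|\phi\|\le b$, and matrices $A_\kappa\in\R^{m\times d^q}$ for $\kappa\in[k]^q$. For each $n$, the pair $(\bx,\btheta)$ has an arbitrary known law $P^n$ on $\mathcal X^n\times\Theta^n$. Write~\eqref{eq:model} as $\by=\sqrt t\,f^{(n)}(\bx,\btheta)+\bz$, and set $\bmeta=(\phi(\theta_i))_{i\in[n]}\in\R^{nd}$. Primes and superscripts on $\btheta$ carry over to $\bmeta$.

For $S\in\cK$, let $S_{\bx}=\diag(S_{\psi(x_1)},\dots,S_{\psi(x_n)})$. The \emph{linear channel} is
\[
\mathring\by=S_{\bx}^{1/2}\bmeta+\mathring\bz,
\]
where $\bz$ and $\mathring\bz$ are standard Gaussian, independent of each other and of $(\bx,\btheta)$. The data are $\cY=(\bx,\by,\mathring\by)$. Given $\bx$, the density of $(\by,\mathring\by)$ with respect to $\gaus$, evaluated at the data, is
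\begin{equation}\label{eq:rho}
\begin{split}
\rho_n(S,t)=\int\exp\Big\{&\sqrt t\,\ip{\by}{f^{(n)}(\bx,\btheta')}-\tfrac t2\|f^{(n)}(\bx,\btheta')\|^2\\
&+\ip{\mathring\by}{S_{\bx}^{1/2}\bmeta'}-\tfrac12\ip{\bmeta'}{S_{\bx}\bmeta'}\Big\}\,P^n(\dd\btheta'\mid\bx).
\end{split}
\end{equation}
The \emph{free energy} and its linear channel counterpart are
\[
F_n(S,t)=\frac1n\E\log\rho_n(S,t),\qquad H_n(S)=F_n(S,0).
\]

\subsection{Asymptotic free energy}\label{ss:limit}
\begin{condition}\label{cond}\leavevmode
\begin{enumerate}[leftmargin=3em,label=1\alph*.,ref=1\alph*]
\item\label{c:conv} $H_n$ converges pointwise on $\cK$ to a function $H$.
\item\label{c:conc} For each $(S,t)\in\cK\times[0,\infty)$, we have $\frac1n\E\,\big|\log\rho_n(S,t)-\E\log\rho_n(S,t)\big|\to0$.
\item\label{c:diff} $H$ is differentiable on $\cK^\circ$.
\end{enumerate}
\end{condition}

For a tuple $R=(R_1,\dots,R_k)$ of $d\times d$ matrices, not necessarily symmetric, define the polynomial
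\[
\xi(R)=\sum_{\kappa\in[k]^q}\ip{A_\kappa^\top A_\kappa}{R_{\kappa_1}\otimes\cdots\otimes R_{\kappa_q}}.
\]
A Kronecker product of positive semidefinite matrices is nondecreasing in each factor, so $\xi$ is nondecreasing on $\cK$. For given $(S,t)$, the potential function is
\[
\Psi(Q,T)=H(S+T)-\frac12\ip{Q}{T}+\frac t2\,\xi(Q),\qquad Q,T\in\cK.
\]

\begin{thm}[Rossetti and Reeves]\label{th:main}
Under Condition~\ref{cond}, for every $(S,t)\in\cK\times[0,\infty)$,
\begin{equation}\label{eq:formula}
\lim_{n\to\infty}F_n(S,t)=F(S,t)\coloneqq\adjustlimits\sup_{Q\in\cK}\inf_{T\in\cK}\Psi(Q,T).
\end{equation}
\end{thm}

\begin{remark}
This contains~\cite[Theorem~2]{RR}, where our $S$ and $T$ are called $\mathring S$ and $S$. Condition~2a there is our~\ref{c:conv} together with~\ref{c:diff}. Condition~2b there requires $n^{-1}\E\sup_{\mathcal C}|\log\rho_n-\E\log\rho_n|^2\to0$ for compact sets $\mathcal C$. Taking $\mathcal C$ to be a point gives~\ref{c:conc}, and would still do so with the normalization $n^{-2}$ of~\cite{CMX}. The proof uses the bound on $\phi$ only through $\|\bmeta\|^2\le nb^2$, so it also covers~\cite[Theorem~1.1]{CMX}.
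\end{remark}

\subsection{Free energy and overlap}\label{ss:overlap}
For $\bm v,\bm v'\in(\R^d)^n$, let $\mathsf R(\bm v,\bm v')$ be the $k$-tuple of matrices
\[
\mathsf R_j(\bm v,\bm v')=\frac1n\sum_{i\,:\,\psi(x_i)=j}v_i\,(v_i')^\top,\qquad j\in[k].
\]
Let $\btheta^1,\btheta^2$ be conditionally independent samples from the posterior given $\cY$, at parameters $(S,t)$. Their \emph{overlap} is $R=\mathsf R(\bmeta^1,\bmeta^2)$.

\begin{prop}\label{prop:overlap}
Assume Condition~\ref{c:conc}, and suppose that $F_n\to G$ pointwise along a subsequence. Let $S\in\cK^\circ$ and $t\ge0$ be such that $G(\cdot,t)$ is differentiable at $S$, and put $Q=2\nabla_SG(S,t)$. Then $Q\in\cK$, and $\E\|R-Q\|\to0$ along the subsequence. Moreover, for all $(S',t')\in\cK\times[0,\infty)$,
\begin{equation}\label{eq:plane}
G(S',t')\ge G(S,t)+\frac12\ip{Q}{S'-S}+\frac{t'-t}2\,\xi(Q).
\end{equation}
\end{prop}

The proposition does not assume differentiability in $t$, and it allows $t=0$. This is why it gives both bounds in~\eqref{eq:formula}.

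\section{Nondifferentiable linear channels}\label{s:nondiff}
For a prior with dependent entries, the linear channel may itself have a first-order phase transition, and then Condition~\ref{c:diff} fails. The discussion following~\cite[Theorem~1.1]{CMX} notes that differentiability is unnecessary when $\xi$ is convex, but might be needed for general interactions. It is not needed.

\begin{thm}\label{th:nondiff}
Formula~\eqref{eq:formula} holds under Conditions~\ref{c:conv} and~\ref{c:conc} alone.
\end{thm}

The proof, in Appendix~\ref{s:proof_nondiff}, smooths $H$ by averaging in the direction $\id$. Overlaps increase in this direction, and for ordered arguments $\xi$ obeys Jensen's inequality even when it is not convex. We are not aware of an earlier proof of this statement.

\clearpage
\appendix

\section{Proof of main results}\label{s:proof}
We use two inequalities for the Gaussian channel, both proved in Appendix~\ref{s:aux}. In each, $u$ is a bounded random vector in $\R^p$, $z$ is an independent standard Gaussian vector, and $P_y$ denotes the law of $y$.

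\begin{lem}\label{lem:tangent}
For $\Lambda\in\psd^p$, let $y_\Lambda=\Lambda^{1/2}u+z$, $\hat u_\Lambda=\E[u\mid y_\Lambda]$, and $\Phi(\Lambda)=D(P_{y_\Lambda}\,\|\,\gaus)$. For all $\Lambda,\Lambda'\in\psd^p$,
\[
\Phi(\Lambda')\ge\Phi(\Lambda)+\tfrac12\E\ip{\hat u_\Lambda}{(\Lambda'-\Lambda)\hat u_\Lambda}.
\]
\end{lem}

\begin{lem}\label{lem:maxent}
$D(P_{u+z}\,\|\,\gaus)\ge\frac12\|\E u\|^2+\frac14\big(\|\cov(u)\|_{\mathrm{op}}-1\big)$.
\end{lem}

\paragraph{Preliminaries: tangent planes of $F_n$.}
Grouping indices by their covariate labels gives
\[
\ip{\bm v}{S_{\bx}\bm v'}=n\ip{S}{\mathsf R(\bm v,\bm v')},\qquad
\ip{f^{(n)}(\bx,\btheta^1)}{f^{(n)}(\bx,\btheta^2)}=n\,\xi(R).
\]
Apply Lemma~\ref{lem:tangent}, conditionally on $\bx$, to $u=(\bmeta,f^{(n)}(\bx,\btheta))$ with $\Lambda=\diag(S_{\bx},t\id)$ and $\Lambda'=\diag(S'_{\bx},t'\id)$. If $u^1,u^2$ correspond to the two posterior samples, then $\E\ip{\hat u_\Lambda}{(\Lambda'-\Lambda)\hat u_\Lambda}=\E\ip{u^1}{(\Lambda'-\Lambda)u^2}$. Averaging over $\bx$, we obtain, for any two points of $\cK\times[0,\infty)$,
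\begin{equation}\label{eq:tangent_n}
F_n(S',t')\ge F_n(S,t)+\frac12\ip{\E R}{S'-S}+\frac{t'-t}2\,\E\xi(R),
\end{equation}
where $R$ is the overlap at $(S,t)$. Since $\|R\|\le b^2$, these slopes are bounded. Hence the functions $F_n$ are convex and uniformly Lipschitz, and so is any pointwise limit.

\subsection{Proof of Proposition~\ref{prop:overlap}}
All limits in $n$ are along the given subsequence. Put
\[
\hat\bmeta=\E[\bmeta\mid\cY],\qquad M=\E[R\mid\cY]=\mathsf R(\hat\bmeta,\hat\bmeta)\in\cK.
\]
By~\eqref{eq:tangent_n} with $t'=t$, every limit point of the bounded sequence $\frac12\E M$ is a subgradient of $G(\cdot,t)$ at $S$. Therefore $\E M\to Q$, and $Q\in\cK$.

\paragraph{Step 1: One more observation.}
Fix $\Delta\in\cK$ and $\eps>0$, and observe in addition $\by^+=\sqrt\eps\,\Delta_{\bx}^{1/2}\bmeta+\bz^+$, where $\bz^+$ is fresh standard Gaussian noise. Let $\rho_n^+$ be the integral~\eqref{eq:rho} with $\sqrt\eps\,\ip{\by^+}{\Delta_{\bx}^{1/2}\bmeta'}-\frac\eps2\ip{\bmeta'}{\Delta_{\bx}\bmeta'}$ added to the exponent.

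By Bayes' rule, $\rho_n^+/\rho_n$ is the conditional density of $\by^+$ given $\cY$ with respect to $\gaus$, evaluated at $\by^+$. Thus $\E[\log(\rho_n^+/\rho_n)\mid\cY]=D(P_{\by^+\mid\cY}\,\|\,\gaus)$. Let $\lambda_\Delta=\|\cov(\Delta_{\bx}^{1/2}\bmeta\mid\cY)\|_{\mathrm{op}}$. Lemma~\ref{lem:maxent}, applied to $u=\sqrt\eps\,\Delta_{\bx}^{1/2}\bmeta$ under the posterior, gives
\begin{equation}\label{eq:key}
\ip{\Delta}{M}+\frac{\lambda_\Delta}{2n}\le\frac2{\eps n}\,\E\big[\log\rho_n^+-\log\rho_n\,\big|\,\cY\big]+\frac1{2\eps n}.
\end{equation}
In the exponent of $\rho_n^+$, the noises $\mathring\bz$ and $\bz^+$ appear only through $S_{\bx}^{1/2}\mathring\bz+\sqrt\eps\,\Delta_{\bx}^{1/2}\bz^+$. Given $(\bx,\btheta,\bz)$, this vector is centered Gaussian with covariance $(S+\eps\Delta)_{\bx}$. Hence $\rho_n^+$ has the law of $\rho_n(S+\eps\Delta,t)$. By Condition~\ref{c:conc}, and because conditional expectation is a contraction in $L^1$, the right side of~\eqref{eq:key} converges in $L^1$ to the constant
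\[
\frac2\eps\big(G(S+\eps\Delta,t)-G(S,t)\big).
\]
This constant tends to $\ip{\Delta}{Q}$ as $\eps\downarrow0$, while the left side of~\eqref{eq:key} does not depend on $\eps$. Writing $X=\ip{\Delta}{M-Q}$, we conclude that
\[
\E\Big(X+\frac{\lambda_\Delta}{2n}\Big)_+\to0.
\]
Since $\E X\to0$ and $\lambda_\Delta\ge0$, it follows that $\E\lambda_\Delta/n\to0$ and $\E|X|=2\E X_+-\E X\to0$. The cone $\cK$ spans the space of tuples of symmetric matrices, so
\begin{equation}\label{eq:two}
\E\|M-Q\|\to0\qquad\text{and}\qquad\E\lambda_{\id}/n\to0.
\end{equation}

\paragraph{Step 2: Concentration of the overlap.}
By bilinearity,
\[
R-M=\mathsf R(\bmeta^1-\hat\bmeta,\bmeta^2)+\mathsf R(\hat\bmeta,\bmeta^2-\hat\bmeta).
\]
Each entry of either term has the form $\frac1n\ip{\bmeta^l-\hat\bmeta}{c}$ with $l\in\{1,2\}$, where $\|c\|^2\le nb^2$ and $c$ is conditionally independent of $\bmeta^l$ given $\cY$. Its second moment is therefore at most $b^2\,\E\lambda_{\id}/n$. With~\eqref{eq:two}, this gives $\E\|R-Q\|\to0$. As $R$ is bounded and $\xi$ is a polynomial, $\E\xi(R)\to\xi(Q)$. Letting $n\to\infty$ in~\eqref{eq:tangent_n} proves~\eqref{eq:plane}.\qed

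\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof_main}
The functions $F_n$ are uniformly Lipschitz and $F_n(0,0)=0$. By the Arzel\`a--Ascoli theorem, it suffices to show that every subsequential limit $G$ equals $F$. Note that $G(\cdot,0)=H$.

Fix $t\ge0$. The convex function $G(\cdot,t)$ is differentiable on a dense subset of $\cK^\circ$~\cite[Theorem~25.5]{Rock}. Because $H$ is Lipschitz, replacing $S$ by $S'$ changes $\Psi$ by $O(\|S-S'\|)$ uniformly in $(Q,T)$, and so changes $F$ by no more than that. It is therefore enough to prove $G(S,t)=F(S,t)$ when $S\in\cK^\circ$ is a point of differentiability of $G(\cdot,t)$.

\paragraph{Step 1: Upper bound.}
Let $Q=2\nabla_SG(S,t)\in\cK$. With $(S',t')=(S+T,0)$, inequality~\eqref{eq:plane} reads $G(S,t)\le\Psi(Q,T)$. This holds for every $T\in\cK$, so $G(S,t)\le F(S,t)$.

\paragraph{Step 2: Lower bound.}
For $T\in\cK$, the point $S+T$ lies in $\cK^\circ$, so $Q_T=2\nabla H(S+T)$ exists by Condition~\ref{c:diff}. It is bounded uniformly in $T$. Apply~\eqref{eq:plane} with base point $(S+T,0)$ and evaluate at $(S,t)$. This gives
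\begin{equation}\label{eq:lower}
G(S,t)\ge\Psi(Q_T,T)\qquad\text{for all }T\in\cK.
\end{equation}
Now fix $Q\in\cK$ such that $\inf_{\cK}\Psi(Q,\cdot)>-\infty$, and let $\delta>0$. The function $T\mapsto\Psi(Q,T)+\frac\delta2\ip{\id}{T}$ is continuous and coercive on $\cK$, so it has a minimizer $T$. Its gradient there is $\frac12(Q_T-Q+\delta\id)$. Perturbing $T$ in the directions of the self-dual cone $\cK$, and rescaling $T$, we find
\[
Q\preceq Q_T+\delta\id\qquad\text{and}\qquad\ip{Q_T-Q+\delta\id}{T}=0.
\]
The first relation gives $\xi(Q)\le\xi(Q_T+\delta\id)\le\xi(Q_T)+O(\delta)$ as $\delta\downarrow0$. The second gives $\ip{Q_T}{T}\le\ip{Q}{T}$. Hence, by~\eqref{eq:lower},
\[
G(S,t)\ge\Psi(Q_T,T)\ge\Psi(Q,T)-O(\delta)\ge\inf_{\cK}\Psi(Q,\cdot)-O(\delta).
\]
Letting $\delta\downarrow0$ and taking the supremum over $Q$ shows that $G(S,t)\ge F(S,t)$.\qed

\section{Proof for nondifferentiable linear channels}\label{s:proof_nondiff}
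We prove Theorem~\ref{th:nondiff}. Condition~\ref{c:diff} entered only in Step~2 of Appendix~\ref{ss:proof_main}, so only the lower bound needs a new argument.

\paragraph{Step 1: Increasing increments.}
This step is the monotonicity of gradients from~\cite[Lemma~2.2]{CMX}. Let $\bar R_n(S)=\E R$ at $(S,0)$, and let $B,B'\in\cK$. As in the proof of Proposition~\ref{prop:overlap}, passing from $S$ to $S+B'$ amounts to adding an observation with independent noise. If $\hat\bmeta^+$ is the updated posterior mean, then $\E[\hat\bmeta^+\mid\cY]=\hat\bmeta$, so
\[
\bar R_n(S+B')-\bar R_n(S)=\E\,\mathsf R(\hat\bmeta^+-\hat\bmeta,\hat\bmeta^+-\hat\bmeta)\in\cK.
\]
By~\eqref{eq:tangent_n}, $H_n(S+B)-H_n(S)=\frac12\int_0^1\ip{B}{\bar R_n(S+sB)}\,\dd s$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:super}
H(S+B'+B)-H(S+B')\ge H(S+B)-H(S).
\end{equation}
In particular, $\nabla H(S)\preceq\nabla H(S+B')$ whenever both gradients exist.

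\paragraph{Step 2: Differentiability along rays.}
Suppose that $S\in\cK^\circ$ and that $s\mapsto H(S+s\id)$ is differentiable at $0$. Let $W$ be any subgradient of $H$ at $S$, and let $H'(B)\ge\ip{W}{B}$ be the one-sided derivative at $S$ in direction $B$. For $0\preceq B\preceq\id$, inequality~\eqref{eq:super} gives
\[
\ip{W}{\id}=H'(\id)\ge H'(B)+H'(\id-B)\ge\ip{W}{B}+\ip{W}{\id-B}=\ip{W}{\id}.
\]
Thus $\ip{W}{B}=H'(B)$ for all such $B$, which determines $W$. A convex function with a unique subgradient at a point is differentiable there~\cite[Theorem~25.1]{Rock}. Since a convex function of one variable has at most countably many corners, it follows that for \emph{every} $S\in\cK^\circ$, $H$ is differentiable at $S+s\id$ for almost every $s>0$.

\paragraph{Step 3: Averaging.}
Let $U$ be uniform on $(0,\tau)$, and define $\bar H(S)=\E H(S+U\id)$ and $\bar G(S,t)=\E G(S+U\id,t)$. Fix $S\in\cK^\circ$ and $T\in\cK$. By Steps~1 and~2, $V=2\nabla H(S+T+U\id)$ exists almost surely and is a nondecreasing function of $U$. By dominated convergence, $\bar H$ is differentiable at $S+T$, with $2\nabla\bar H(S+T)=\E V$. Proposition~\ref{prop:overlap} at $(S+T+U\id,0)$ gives $V\in\cK$ and
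\begin{equation}\label{eq:avg}
G(S+U\id,t)\ge H(S+T+U\id)-\frac12\ip{V}{T}+\frac t2\,\xi(V).
\end{equation}

We claim that $\E\xi(V)\ge\xi(\E V)$. This is a matrix form of Chebyshev's association inequality. Let $X$ and $Y$ be bounded, nondecreasing, positive semidefinite matrix functions of $U$, and let $(X',Y')$ be an independent copy of $(X,Y)$. The differences $X-X'$ and $Y-Y'$ are both positive or both negative semidefinite, so
\[
\E[X\otimes Y]-\E X\otimes\E Y=\tfrac12\E\big[(X-X')\otimes(Y-Y')\big]\succeq0.
\]
Kronecker products of such functions are again of this type. By induction, $\E[V_{\kappa_1}\otimes\cdots\otimes V_{\kappa_q}]\succeq\E V_{\kappa_1}\otimes\cdots\otimes\E V_{\kappa_q}$, which proves the claim.

Taking expectations in~\eqref{eq:avg} now gives~\eqref{eq:lower} with $(\bar G,\bar H)$ in place of $(G,H)$. The argument following~\eqref{eq:lower} used only that inequality and the fact that $H$ is Lipschitz and differentiable on $\cK^\circ$. So it applies to $(\bar G,\bar H)$. Since $\bar G-G$ and $\bar H-H$ are uniformly $O(\tau)$, we get $G(S,t)\ge F(S,t)-O(\tau)$. Letting $\tau\downarrow0$ completes the proof.\qed

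\section{Proof of auxiliary results}\label{s:aux}
\subsection{Proof of Lemma~\ref{lem:tangent}}
Let $\mu$ be the law of $u$. Set $\Delta=\Lambda'-\Lambda$ and, for $s\in[0,1]$,
\[
\Lambda_s=\Lambda+s\Delta,\qquad h_s=\Lambda_su+\Lambda_s^{1/2}z,\qquad
\ell(h,s)=\log\int e^{\ip{h}{v}-\frac12\ip{v}{\Lambda_sv}}\,\mu(\dd v).
\]
Write $a=\nabla\ell$ and $C=\nabla^2\ell\succeq0$ for the derivatives in $h$. All derivatives of $\ell$ are bounded, because $\mu$ has bounded support. By Bayes' rule, $\Phi(\Lambda_s)=\E\,\ell(h_s,s)$ and $\hat u_{\Lambda_s}=\E[u\mid h_s]=a(h_s,s)$. These formulas show that both sides of the claimed inequality are continuous in $(\Lambda,\Lambda')$, so we may assume that $\Lambda$ and $\Lambda'$ are positive definite.

Given $u$, the vector $h_s$ is Gaussian with mean $\Lambda_su$ and covariance $\Lambda_s$. For smooth $g(h,s)$ with bounded derivatives, Gaussian integration by parts gives
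\[
\frac{\dd}{\dd s}\E\,g(h_s,s)=\E\Big[\partial_sg+\ip{u}{\Delta\nabla g}+\tfrac12\tr(\Delta\nabla^2g)\Big]=\E\,[Lg(h_s,s)],
\]
where $Lg=\partial_sg+\ip{a}{\Delta\nabla g}+\frac12\tr(\Delta\nabla^2g)$. The second equality follows by conditioning on $h_s$. From the definition of $\ell$,
\[
\partial_s\ell=-\tfrac12\tr(\Delta\nabla^2\ell)-\tfrac12\ip{a}{\Delta a}.
\]
This identity gives $L\ell=\frac12\ip{a}{\Delta a}$. Differentiating the same identity in the $i$th coordinate of $h$ gives $La_i=0$. By the product rule, $L(a_ia_j)=\ip{\nabla a_i}{\Delta\nabla a_j}=(C\Delta C)_{ij}$. Therefore
\[
\frac{\dd}{\dd s}\Phi(\Lambda_s)=\frac12\E\ip{a}{\Delta a},\qquad
\frac{\dd^2}{\dd s^2}\Phi(\Lambda_s)=\frac12\E\tr(\Delta C\Delta C)=\frac12\E\|C^{1/2}\Delta C^{1/2}\|^2\ge0.
\]
So $s\mapsto\Phi(\Lambda_s)$ lies above its tangent at $s=0$, which is the claim.\qed

\subsection{Proof of Lemma~\ref{lem:maxent}}
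Let $\lambda_1\ge\dots\ge\lambda_p\ge0$ be the eigenvalues of $\cov(u)$. Among laws with a given covariance, the Gaussian has the largest differential entropy~\cite[Theorem~8.6.5]{CT}. The differential entropy $\mathsf h$ of $u+z$ is thus at most $\frac12\sum_i\log(2\pi e(1+\lambda_i))$, and
\[
D(P_{u+z}\,\|\,\gaus)=\frac12\E\|u+z\|^2+\frac p2\log(2\pi)-\mathsf h
\ge\frac12\|\E u\|^2+\frac12\sum_{i=1}^p\big(\lambda_i-\log(1+\lambda_i)\big).
\]
Every summand is nonnegative. Keep the first one and use $\log(1+\lambda_1)\le(1+\lambda_1)/2$.\qed

\end{document}
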